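\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\bL{{\mathbb L}}
\def\bP{{\mathbb P}}
\def\bT{{\mathbb T}}
\def\bU{{\mathbb U}}
\def\cV{{\mathcal V}}
\def\sm{\smallsetminus}

\title[Feynman motives, deletion and parallel edges]
{Feynman motives, deletion at infinity and parallel edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Aluffi and Marcolli on
deletion--contraction for classes of graph hypersurface complements in the
Grothendieck ring of varieties. The deletion--contraction relation, both affine
and projective, is obtained by removing a section from a trivial $\bP^1$-bundle.
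The generating series for multiple edges are obtained by inverting the variables
of the parallel edges and using the sum of the inverses as a coordinate. This
argument treats all multiplicities at once and involves no intersection of graph
hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

The motivic study of Feynman integrals \cite{BEK} centers on the hypersurface
defined by the Kirchhoff polynomial of a graph. The classes of these
hypersurfaces in the Grothendieck ring of varieties can be very complicated
\cite{BB}, and need not be polynomials in the class $\bL$ of the affine line even
for graphs of $\phi^4$ theory \cite{BS}. Computations therefore rely on identities
that compare a graph with smaller ones. These are conveniently written in terms
of the motivic Feynman rule $\bU(\Gamma)=[\A^n\sm\widehat X_\Gamma]$ of
\cite{AMrules}, where $\widehat X_\Gamma$ is the affine hypersurface of a graph
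$\Gamma$ with $n$ edges.

Two such identities are the main results of Aluffi and Marcolli in \cite{AM}.
The first, \cite[Theorem 3.8]{AM}, is the relation
$$ \bU(\Gamma)=\bL\cdot[\A^{n-1}\sm(\widehat X_{\Gamma\sm e}\cap
\widehat X_{\Gamma/e})]-\bU(\Gamma\sm e), $$
valid when $e$ is neither a bridge nor a looping edge, together with its versions
for projective hypersurfaces and for Euler characteristics. The second,
\cite[Theorem 5.3]{AM}, gives the generating series for the classes of the graphs
$\Gamma_{me}$ in which $e$ is replaced by $m$ parallel edges. In this paper we
prove both theorems in full, starting from the definitions.

The first theorem has two proofs in \cite{AM}, one by projection from a point and
one by a pencil of hypersurfaces. It is also an instance of the elimination of a
linear variable, which goes back to Stembridge \cite{Ste}; see \cite[\S 8]{BEK},
\cite[\S 2.1]{Sch}, \cite[\S 3.1]{BS}. The simplest earlier proof we know,
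\cite[Theorem 3.1]{AMdich}, treats the affine relation by dividing $\A^{n-1}$ into
three strata and solving for the edge variable over each. In \S\ref{DelSec} we let
the edge variable range over $\bP^1$ instead, which removes the case distinction.
The deleted graph appears at infinity, and $\bU(\Gamma)+\bU(\Gamma\sm e)$ is the
class of a single variety, the complement of a section of a trivial
$\bP^1$-bundle. The projective relation is the same statement over another base.
The gain in length is small here, since the earlier proof is already only a
paragraph long.

The gain is much larger for the second theorem. Its proof in \cite{AM} begins with
the case $m=2$. Deletion--contraction is applied to $\Gamma_{2e}$, the resulting
intersection of hypersurfaces is decomposed and computed by inclusion--exclusion,
and a second application of deletion--contraction cancels the unknown term. (The
doubling formula in \cite[\S 3.1]{BS} also uses two eliminations.) This yields
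second order recursions in $m$, which are solved through differential equations,
with a separate computation for bridges. In \S\ref{MultSec} we replace all of these
steps by a change of variables and an alternating sum. The argument does not use
the first theorem, and no intersection term arises. Bridges and looping edges are
substitutions in the same formula, and a projective version follows as well.

The individual devices are not new. Brown \cite[\S 4.1]{Br} lets the edge variables
range over projective lines in his study of periods, and the section used in
\S\ref{DelSec} is an analogue of the blowup description of the graph hypersurface
at the end of \cite[\S 4]{AM}. The change of variables in \S\ref{MultSec} is the
classical rule that conductances in parallel add. Inversion of edge variables,
combined with stratification by vanishing coordinates, was used by Stanley
\cite{Sta} and Stembridge \cite{Ste}, and for banana graphs in \cite{AMban}. The
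closest precedent we know for our key step \eqref{twoterm} is
\cite[Lemma 7.4(b)]{DPSW}, a congruence modulo $\bL-1$ for the torus parts of
configuration hypersurface complements under deletion of a parallel element. Here
only the parallel variables are confined to the torus, and the identity is exact.

\section{Graph hypersurfaces and deletion at infinity}\label{DelSec}

We first fix notation. We then prove an identity for two arbitrary functions and
apply it to graphs.

\subsection{Kirchhoff polynomials and Grothendieck classes}

A variety is a reduced separated scheme of finite type over a fixed field $k$. The
ring $K_0(\cV)$ is generated by the isomorphism classes of varieties, with
$[X]=[Y]+[X\sm Y]$ for $Y$ closed in $X$, and $[X][Y]=[X\times Y]$. We put
$\A^\times=\A^1\sm\{0\}$, $\bL=[\A^1]$, and $\bT=[\A^\times]=\bL-1$. In statements
on the topological Euler characteristic we take $k\subseteq\C$, and use the standard
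fact that it defines a ring homomorphism $\chi:K_0(\cV)\to\Z$ with $\chi(\bL)=1$.

The Kirchhoff polynomial of a finite graph $\Gamma$ with $n$ edges is
$$ \Psi_\Gamma=\sum_{T}\prod_{e\notin T}t_e, $$
where $T$ runs over the maximal spanning forests of $\Gamma$. It is homogeneous of
degree $b_1(\Gamma)$, the number of loops. Its zero loci are
$\widehat X_\Gamma\subset\A^n$ and $X_\Gamma\subset\bP^{n-1}$, and
$\bU(\Gamma)=[\A^n\sm\widehat X_\Gamma]$.

Fix an edge $e$. Write $t$ for its variable and $x=(x_1,\dots,x_{n-1})$ for the other
variables. Then $\Psi_\Gamma=tF(x)+G(x)$, where the two terms collect the forests that
avoid $e$ and those that contain it. We have
\begin{equation}\label{FG}
(F,G)=\begin{cases}
(\Psi_{\Gamma\sm e},\,0) & \text{if $e$ is a looping edge,}\\
(0,\,\Psi_{\Gamma\sm e}) & \text{if $e$ is a bridge,}\\
(\Psi_{\Gamma\sm e},\,\Psi_{\Gamma/e}) & \text{otherwise.}
\end{cases}
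\end{equation}
Indeed, a looping edge lies in no maximal forest and a bridge lies in all of them.
In the remaining case, the maximal forests avoiding $e$ are those of the deletion
$\Gamma\sm e$, and the ones containing $e$ correspond to those of the contraction
$\Gamma/e$.

\subsection{Deletion--contraction on the projective line}

Let $F$ and $G$ be any two regular functions on a variety $B$, and let $W\subseteq B$
be the complement of their common zero locus.

\begin{prop}\label{section}
In $K_0(\cV)$ one has
$$ [\{(x,t)\in B\times\A^1 : tF+G\neq0\}]+[\{x\in B: F\ne0\}]=\bL\cdot[W]. $$
\end{prop}

\begin{proof}
Consider
$$ M=\{(x,(a:b))\in B\times\bP^1 : aF+bG\neq0\}. $$
Splitting $\bP^1$ into the points $(t:1)$ and the point $(1:0)$ shows that $[M]$ is the
left-hand side. On the other hand, $M$ is the complement in $W\times\bP^1$ of the graph
of the morphism $(-G:F):W\to\bP^1$. Hence $[M]=(\bL+1)[W]-[W]$.
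\end{proof}

Two choices of $B$ now give \cite[Theorem 3.8]{AM}.

\begin{thm}\label{delcon}
If $\Gamma$ has $n>1$ edges and $e$ is neither a bridge nor a looping edge, then
\begin{equation}\label{dcA}
[\A^n\sm\widehat X_\Gamma]
=\bL\cdot[\A^{n-1}\sm(\widehat X_{\Gamma\sm e}\cap\widehat X_{\Gamma/e})]
-[\A^{n-1}\sm\widehat X_{\Gamma\sm e}].
\end{equation}
If moreover $b_1(\Gamma)\ge2$, then
\begin{gather}
[\bP^{n-1}\sm X_\Gamma]
=\bL\cdot[\bP^{n-2}\sm(X_{\Gamma\sm e}\cap X_{\Gamma/e})]
-[\bP^{n-2}\sm X_{\Gamma\sm e}], \label{dcP}\\
\chi(X_\Gamma)=n+\chi(X_{\Gamma\sm e}\cap X_{\Gamma/e})-\chi(X_{\Gamma\sm e}).
\label{dcE}
\end{gather}
\end{thm}

\begin{proof}
Take $F=\Psi_{\Gamma\sm e}$ and $G=\Psi_{\Gamma/e}$. Proposition \ref{section} with
$B=\A^{n-1}$ is \eqref{dcA}.

For \eqref{dcP}, take for $B$ the set $S\subset\A^{n-1}$ of vectors whose first nonzero
coordinate is $1$. This is a disjoint union of affine subspaces, the standard cells of
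$\bP^{n-2}$. Cell by cell, the maps $x\mapsto(x_1:\dots:x_{n-1})$ and $(x,t)\mapsto(x:t)$
identify $S$ with $\bP^{n-2}$ and $S\times\A^1$ with $\bP^{n-1}\sm\{x=0\}$. When
$b_1(\Gamma)\geq2$, both $F$ and $G$ are homogeneous of positive degree, so the omitted
point $x=0$ lies on $X_\Gamma$. The three classes in Proposition \ref{section} are
therefore those in \eqref{dcP}.

Applying $\chi$ to \eqref{dcP}, with $\chi(\bP^{r-1})=r$, gives \eqref{dcE}.
\end{proof}

\section{Parallel edges in graphs}\label{MultSec}

We turn to the graph $\Gamma_{me}$ in which $e$ is replaced by $m\geq0$ edges with the
same endpoints, so that $\Gamma_{0e}=\Gamma\sm e$ and $\Gamma_{1e}=\Gamma$. From the
previous section we need only the notation and \eqref{FG}.

\subsection{Multiplying edges: two arbitrary functions}

Let $F$ and $G$ again be regular functions on a variety $B$; either may be zero. On
$B\times\A^m$ define
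\begin{equation}\label{psim}
\psi_m=F\,t_1\cdots t_m+G\sum_{i=1}^m\prod_{j\neq i}t_j .
\end{equation}
In particular $\psi_0=F$ and $\psi_1=t_1F+G$. Let $U_m$ be the class of
$\{\psi_m\ne0\}\subseteq B\times\A^m$, and let $C$ be the class of $\{G\neq0\}\subseteq B$.
Put
$$ f_m=\frac{\bT^m-(-1)^m}{\bT+1},\qquad\text{so that}\quad f_0=0,\quad
f_m+f_{m-1}=\bT^{m-1}. $$
The quotient is one of integer polynomials in $\bT$, so no division takes place in
$K_0(\cV)$. For $m=0$ we read $m\bT^{m-1}$ as $0$.

\begin{prop}\label{parallel}
For every $m\ge0$,
\begin{equation}\label{Um}
U_m=f_m\,(U_1+U_0-C)+(-1)^m\,U_0+m\bT^{m-1}\,C .
\end{equation}
\end{prop}

\begin{proof}
On the hyperplane $t_i=0$ we have $\psi_m=G\prod_{j\ne i}t_j$. So the $m$ coordinate
hyperplanes meet $\{\psi_m\neq0\}$ in $m$ disjoint copies of
$\{G\ne0\}\times(\A^\times)^{m-1}$. Off these hyperplanes, divide $\psi_m$ by
$t_1\cdots t_m$ and set $u_i=1/t_i$. This gives
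\begin{equation}\label{torus}
U_m=N_m+m\bT^{m-1}C,
\end{equation}
where $N_m$ is the class of the subset of $B\times(\A^\times)^m$ defined by
$$ F+(u_1+\dots+u_m)\,G\neq0 . $$

For $m\geq1$, let $Z_m$ be defined by the same inequality in
$B\times(\A^\times)^{m-1}\times\A^1$, so that $u_m$ may now vanish. Cutting along $u_m=0$
gives $[Z_m]=N_m+N_{m-1}$. Taking $u_1+\dots+u_m$ as the last coordinate in place of
$u_m$ gives $Z_m\cong(\A^\times)^{m-1}\times Z_1$. Hence
\begin{equation}\label{twoterm}
N_m+N_{m-1}=\bT^{m-1}(N_1+N_0).
\end{equation}
The alternating sum of these equations is $N_m=f_m(N_1+N_0)+(-1)^mN_0$. Substituting
this in \eqref{torus}, with $N_0=U_0$ and $N_1=U_1-C$, gives \eqref{Um}.
\end{proof}

\subsection{Multiplying edges: graph hypersurfaces}

We can now read off \cite[Theorem 5.3]{AM}. Each identity of series below means
equality in $K_0(\cV)$ of the coefficients of $s^m/m!$, for all $m$.

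\begin{thm}\label{multi}
For an edge $e$ of a graph $\Gamma$, let $E(s)=\sum_{m\ge0}\bU(\Gamma_{me})\,s^m/m!$.
\begin{enumerate}
\item For a looping edge,
$$ E(s)=e^{\bT s}\,\bU(\Gamma\sm e). $$
\item For a bridge,
$$ E(s)=\left(\bT\,\frac{e^{\bT s}-e^{-s}}{\bT+1}+s\,e^{\bT s}+1\right)\bU(\Gamma\sm e). $$
\item For any other edge,
\begin{align*}
E(s)={}&\frac{e^{\bT s}-e^{-s}}{\bT+1}\,\bU(\Gamma)
+\frac{e^{\bT s}+\bT e^{-s}}{\bT+1}\,\bU(\Gamma\sm e)\\
&+\left(s\,e^{\bT s}-\frac{e^{\bT s}-e^{-s}}{\bT+1}\right)\bU(\Gamma/e).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Take $B=\A^{n-1}$, with $F$ and $G$ as in \eqref{FG}. For $m\ge1$, a maximal forest of
$\Gamma_{me}$ is either a maximal forest of $\Gamma$ avoiding $e$, or one containing $e$
together with a choice of one of the $m$ copies of $e$. These give the two terms of
\eqref{psim}. Thus $\Psi_{\Gamma_{me}}=\psi_m$ and $\bU(\Gamma_{me})=U_m$. By \eqref{FG}
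this also holds for $m=0$, unless $e$ is a bridge.

The sequences $f_m$, $(-1)^m$, $m\bT^{m-1}$ in \eqref{Um} have exponential generating
series
$$ \frac{e^{\bT s}-e^{-s}}{\bT+1},\qquad e^{-s},\qquad s\,e^{\bT s}. $$
It remains to insert the values of $(U_1,U_0,C)$, which we read from \eqref{FG}. Write
$D=\bU(\Gamma\sm e)$.

(1) The values are $(\bT D,D,0)$, so $U_m=\bT^mD$.

(2) The values are $(\bL D,0,D)$, so $U_m=(\bT f_m+m\bT^{m-1})D$. The constant term of
$E(s)$ is $D$ rather than $U_0=0$, which accounts for the summand $1$.

(3) The values are $(\bU(\Gamma),D,\bU(\Gamma/e))$, so
\begin{equation}\label{explicit}
\bU(\Gamma_{me})=f_m\,\bU(\Gamma)+\bigl(f_m+(-1)^m\bigr)\bU(\Gamma\sm e)
+\bigl(m\bT^{m-1}-f_m\bigr)\bU(\Gamma/e),
\end{equation}
which is the coefficient of $s^m/m!$ in the stated series.
\end{proof}

Changing the base gives the projective version, without any division by $\bT$. It
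contains the formula for Euler characteristics of \cite[Corollary 5.5]{AM}. Write
$\chi_\Gamma=\chi(\bP^{n-1}\sm X_\Gamma)$.

\begin{cor}
Suppose that $b_1(\Gamma)\ge2$ and that $e$ is neither a bridge nor a looping edge.
Then \eqref{explicit} remains true when each affine hypersurface complement is replaced
by the projective one. In particular,
$$ \chi_{\Gamma_{me}}=(-1)^{m-1}(\chi_\Gamma-\chi_{\Gamma/e})\qquad\text{for } m\geq2 . $$
\end{cor}

\begin{proof}
Apply Proposition \ref{parallel} with $B=S$, the variety in the proof of
Theorem~\ref{delcon}. Cell by cell, $S\times\A^m$ is identified with
$\bP^{n+m-2}\sm\{x=0\}$, and $\psi_m$ vanishes on $\{x=0\}$ because $F$ and $G$ do. Hence
$U_m=[\bP^{n+m-2}\sm X_{\Gamma_{me}}]$ and $C=[\bP^{n-2}\sm X_{\Gamma/e}]$, which proves
the first claim. For the second, apply $\chi$ to \eqref{Um}. For $m\ge 2$ it sends $f_m$
to $(-1)^{m-1}$ and $m\bT^{m-1}$ to $0$.
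\end{proof}

\end{document}
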